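\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\pull}{$\mathcal{PULL}$}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\begin{document}

\title{\textbf{Three States per Color: A Self-Stabilizing Dynamics for Plurality Consensus in Polylogarithmic Time}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider $n$ anonymous nodes, each holding one of $k$ colors, in the parallel \pull\ model on the complete graph. For two colors, the Undecided-State Dynamics reaches consensus in $O(\log n)$ rounds. For many colors it needs polynomial time, as does every memoryless symmetric rule. The known polylogarithmic protocols rely on initialized clocks that are either tuned to the size of the system or given a growing memory. It has been open whether one fixed rule with constant extra memory can be fast for every $k$.

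We give such a rule. Each node stores a color and a label modulo $3$, and compares colors only for equality. For every $k\le n$ and \emph{every} initial assignment of colors and labels, the nodes reach consensus within $O(\log k\log n)$ rounds, with high probability. If the labels start equal and the plurality color leads by a large enough multiple of $\sqrt{n\log n}$, that color wins. The time bound is tight for this rule. The number of labels is optimal: every symmetric dynamics with two states per color needs $\Omega(k^{1/4})$ rounds from some configuration, for all $k\le\sqrt n$.
\end{abstract}

\section{Introduction}

Each of $n$ anonymous nodes holds one of $k$ colors. In the parallel \pull\ model, every node reads the state of one uniformly random node per round and then updates its own state. The nodes have to agree on one of the initial colors (\emph{consensus}), and on the most frequent one if it is far enough ahead (\emph{plurality consensus}). The protocols of interest here are \emph{dynamics}~\cite{BCN20}: a single short rule, the same in every round, which does not depend on $n$ or $k$ and treats all colors alike.

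Two colors are well understood. Clementi, Ghaffari, Gual\`a, Natale, Pasquale and Scornavacca~\cite{CGG18} proved that the Undecided-State Dynamics converges in $O(\log n)$ rounds from every configuration, and that a lead of order $\sqrt{n\log n}$ decides the winner. They left the case of many colors open. It has since turned out that the classical dynamics do not scale. The worst-case time of the Undecided-State Dynamics is $\widetilde\Theta(\min\{k,\sqrt n\})$~\cite{CMR26}, and so is that of 3-\textsc{Majority}~\cite{SS25}. No symmetric rule with constantly many samples, and no memory beyond the color, does better~\cite{DRS26}.

Polylogarithmic time is possible if the nodes share a clock. The protocols of Ghaffari and Parter~\cite{GP16} and of Berenbrink et al.~\cite{BFGK16} alternate two stages. In the first, only nodes that meet their own color keep it. In the second, the survivors spread. These protocols take $O(\log k\log n)$ rounds, and some variants use only $\log k+O(1)$ bits. However, their stage lengths are set from $k$ or $n$, and they need an initialized system and an initial lead. Bankhamer et al.~\cite{BBB22} removed the lead, with time $O((\log k+\log\log n)\log n)$. They also gave an $O(\log^2n)$-round variant that does not depend on $n$ or $k$, answering a question of Becchetti et al.~\cite{BCN17}. In that variant the number of auxiliary states grows with $n$, and they ask whether constantly many additional states suffice~\cite[Section 2.2]{BBB22}.

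\subsubsection*{Our results}

We show that one auxiliary variable with three values is enough. In the \emph{Relay Dynamics}, each node has a color and a label in $\mathbb Z_3$, and follows two rules.
\begin{itemize}
\item If the pulled node is one label ahead, copy its color and its label.
\item If the pulled node has the same color and label, advance the label with probability $\delta$.
\end{itemize}
Here $\delta$ is a small absolute constant. We prove that the Relay Dynamics reaches consensus in $O(\log k\log n)$ rounds for every $k\le n$. It is \emph{self-stabilizing}, in the sense that the initial colors and labels may both be chosen by an adversary. If the labels start equal, a lead of order $\sqrt{n\log n}$ suffices for the plurality to win.

Thus a fixed rule with $3k$ states is exponentially faster than the classical dynamics, and matches the worst-case time of the clocked protocols. To our knowledge, it is the first polylogarithmic protocol for this problem that combines constant auxiliary memory with independence from $n$ and $k$. We also know of no earlier one that tolerates arbitrary initial auxiliary states.

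We further prove that no symmetric dynamics with two states per color is fast from every configuration. This class contains the Undecided-State Dynamics. So three is exactly the number of states per color that a symmetric dynamics needs for self-stabilizing consensus in polylogarithmic time.

The idea is to let meetings of equal colors do two jobs. They select colors in proportion to the \emph{square} of their frequency, as in the clocked protocols. They also trigger the next tick of a rock--paper--scissors oscillator on the labels. The rarer these meetings are, the longer a tick lasts, so the oscillator finds the right stage length by itself. The difficulty is that the stages overlap and the colors influence the oscillator. Moreover, when few colors remain a tick lasts $O(1)$ rounds, and outdated colors survive from one cycle to the next.

\subsubsection*{Further motivation and related work}

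\noindent\textbf{On consensus dynamics.}
The Undecided-State Dynamics was introduced in~\cite{AAE08} and first analyzed with many colors in~\cite{BCN15}. With private memory and no visible auxiliary state, the D\'ej\`aVu protocol reaches plurality consensus in $\widetilde O(\sqrt k)$ rounds, given an initial lead~\cite{DGGN26}.

\smallskip\noindent\textbf{On oscillators and clocks.}
Dudek and Kosowski~\cite{DK18} built self-organizing rock--paper--scissors oscillators controlled by a small set of source agents, and Kosowski and Uzna\'nski~\cite{KU18} turned them into clocks. Our two rules also resemble the ``epidemic'' and ``drip'' transitions of the clock of Doty et al.~\cite{DEG21}. What is new is that the colors themselves act as the source. For $\delta=0$, the expected label frequencies follow Ulam's quadratic map, studied in~\cite{Z78}.

\smallskip\noindent\textbf{On the techniques.}
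Lemma~\ref{lem:hit} is a variant of the hitting-time lemma of~\cite{DGM11,CGG18}. A single potential for symmetry breaking is also used in~\cite{DRS26}. Separating the colors pair by pair follows~\cite{GL18,BBB22}. Letting one of many tied colors jump ahead by chance, as in Lemma~\ref{lem:large}, is an idea from~\cite{BBB22}. Lemma~\ref{lem:center} uses Hadamard's graph transform.

\section{Preliminaries}

Let $\Sigma$ be the set of colors, with $2\le|\Sigma|=k\le n$. As in~\cite{CGG18}, a node samples uniformly among all $n$ nodes, itself included. \emph{W.h.p.} means with probability $1-O(1/n)$. Table~\ref{tab} gives the update rule. Colors are only copied, so consensus is valid and permanent, although the labels keep rotating.

\begin{table}[ht]\centering
\begin{tabular}{|l|l|}\hline
pulled state $(i',j')$ & new state\\\hline\hline
$j'=j+1$ & $(i',j')$\\\hline
$(i',j')=(i,j)$ & $(i,j+1)$ with probability $\delta$, otherwise $(i,j)$\\\hline
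any other & $(i,j)$\\\hline
\end{tabular}
\caption{The Relay Dynamics, for a node with color $i$ and label $j\in\mathbb Z_3$.}\label{tab}
\end{table}

A node that advances by the second rule is a \emph{seed}. Fix a label $j$. Let $x_t(i),y_t(i),z_t(i)$ be the fractions of nodes that have color $i$ at time $t$ and label $j-1$, $j$, $j+1$ respectively. For $I\subseteq\Sigma$ put $x_t(I)=\sum_{i\in I}x_t(i)$ and $x_t=x_t(\Sigma)$, and likewise for $y$ and $z$. The \emph{growth factors} are
\[
g^x_t=x_t+2z_t=1+z_t-y_t,\qquad g^y_t=y_t+2x_t=1+x_t-z_t,\qquad g^z_t=z_t+2y_t=1+y_t-x_t .
\]
Round $t$ leads from time $t$ to time $t+1$. Conditionally on the past,
\begin{equation}\label{eq:mean}
\begin{aligned}
\E\, x_{t+1}(i)&=g^x_t\,x_t(i)-\delta x_t(i)^2+\delta z_t(i)^2,\\
\E\, y_{t+1}(i)&=g^y_t\,y_t(i)-\delta y_t(i)^2+\delta x_t(i)^2,\\
\E\, z_{t+1}(i)&=g^z_t\,z_t(i)-\delta z_t(i)^2+\delta y_t(i)^2.
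\end{aligned}
\end{equation}

Consider the nodes with a given label and with color in $I$ after round $t$. Let $m'$ be their fraction and $m$ its conditional mean. The \emph{noise} of this set is $\xi_t=\sqrt n\,|\sqrt{m'}-\sqrt m|$. By (A1) in the Appendix, $\Pb(\xi_t\ge u)\le2e^{-u^2}$ given the past, and so $\E\xi_t^2\le2$. Put
\[
\nu=4\sqrt{\log n},\qquad \lambda=\nu^2/n,\qquad \sigma=1/\sqrt{\delta n}.
\]
A round is \emph{typical} if $\xi_t\le\nu$ for every label and every $I$ that is a single color, the complement of a single color, or $\Sigma$. This has probability at least $1-n^{-14}$. In a typical round $|m'-m|\le2\sqrt{m\lambda}+\lambda=o(1)$, and therefore
\begin{gather}
0.9m-10\lambda\le m'\le1.1m+11\lambda,\qquad m'=(1\pm n^{-0.03})m\pm n^{-0.96},\label{eq:typ}\\
|m'-m|\le\xi_t\,\big(2\sqrt{m'}+\sqrt\lambda\big)/\sqrt n.\label{eq:err}
\end{gather}

\subsection{The expected evolution of the process}

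This subsection is informal. Suppose that nearly all nodes have label $j$, with color frequencies $p(i)$. Seeds of color $i$ appear at rate $\delta p(i)^2$. Since $g^z\approx2$, their descendants double in every round, and they take over after $O(\log k)$ rounds. At that point the frequencies are proportional to $p(i)^2$. Meanwhile $g^x$ is tiny, so label $j-1=j+2$ is almost emptied and can be used again.

Each such \emph{epoch} roughly doubles the gap between two leading colors, and adds a random fluctuation of order at least $\sigma$. One therefore expects consensus after $O(\log n)$ epochs.

\section{Main results and the phases of the process}

The first two theorems hold for every fixed $\delta\in(0,\delta_0]$, where $\delta_0>0$ is an absolute constant that we do not optimize. Their implicit constants depend only on $\delta$.

\begin{theorem}[Consensus]\label{thm:cons}
Let $2\le k\le n$. From any assignment of colors and labels, the Relay Dynamics reaches a monochromatic configuration within $O(\log k\log n)$ rounds, w.h.p. For every $k\le n^{1/4}$ there is a configuration from which it needs $\Omega(\log k\log n)$ rounds, w.h.p.
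\end{theorem}

\begin{theorem}[Plurality consensus]\label{thm:plur}
There is a constant $\Lambda=\Lambda(\delta)$ with the following property. Suppose that all nodes start with the same label, and that color $a$ has at least $\Lambda\sqrt{n\log n}$ more nodes than any other color. Then all nodes have color $a$ within $O(\log k\log n)$ rounds, w.h.p.
\end{theorem}

In a \emph{symmetric dynamics with $s$ labels}, a state is a color together with one of $s$ labels. After pulling, a node chooses a new label and either keeps its color or copies the pulled one. The law of this choice is fixed, and depends only on the two labels and on whether the two colors are equal. The Relay Dynamics has $s=3$. The Undecided-State Dynamics has $s=2$, if an undecided node is viewed as keeping a color that it ignores.

\begin{theorem}[Two labels do not suffice]\label{thm:two}
For every symmetric dynamics with at most two labels there is $c>0$ such that the following holds. For all $2\le k\le\sqrt n$, there is a configuration with $k$ colors from which, w.h.p., consensus is not reached within $ck^{1/4}$ rounds.
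\end{theorem}

\noindent\textbf{Outline of the proofs.}
The process passes through four phases. The terms below are defined in Sections~\ref{sec:epoch} and~\ref{sec:break}.
\begin{center}
\begin{tabular}{clll}
Phase & ends with & duration & proof\\\hline
1 & a running oscillator & $O(\log n)$ rounds & Lemmas~\ref{lem:center}, \ref{lem:start}\\
2 & a regular checkpoint & $O(\log n)$ epochs & Lemma~\ref{lem:large}\\
3 & a single strong color & $O(\log n)$ epochs & Lemma~\ref{lem:pair}\\
4 & consensus & $O(\log n)$ epochs & Lemma~\ref{lem:end}
\end{tabular}
\end{center}
An epoch lasts $O(\log k)$ rounds by Claim~\ref{cl:size}, so these lemmas give the upper bound of Theorem~\ref{thm:cons}. In Theorem~\ref{thm:plur} the process starts in Phase 3, and Lemma~\ref{lem:bias} replaces Lemma~\ref{lem:pair}. Section~\ref{sec:tight} proves the lower bounds.

\smallskip\noindent\textbf{Constants.}
We first fix a small absolute constant $\eps$ and put $\eta=\eps^2$. Then we take $\delta$ small in terms of $\eps$, and finally $n$ large. The letters $C,c$ and the notation $\Theta(\cdot)$ refer to positive constants that do \emph{not} depend on $\eps,\delta,n,k$. The symbol $C_\eps$ denotes constants that depend only on $\eps$, and we assume $C_\eps\delta^{1/8}\le\eta$ for each of the finitely many that occur. Constants in $O(\cdot)$ may depend on $\delta$.

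\section{Starting the oscillator}

The following hitting-time bound is used three times.

\begin{lemma}\label{lem:hit}
Let $(K_t)$ be a nonnegative adapted process, and $T$ a stopping time such that $K_t\le n$ for $t<T$. Let $c_0,\theta\in(0,1]$, $A\ge1$ and $h\ge2\sqrt{A/\theta}$. Assume that for $t<T$, given the past:
\begin{itemize}
\item[(i)] if $K_t\le h$, then $\Pb(T=t+1\text{ or }K_{t+1}\ge2h)\ge c_0$;
\item[(ii)] if $K_t>h$, then $\Pb(T>t+1\text{ and }K_{t+1}<(1+\theta)K_t)\le A/K_t^2$.
\end{itemize}
Then $\Pb(T>t)\le n\,(1-\min\{c_0/2,\theta/4\})^t$.
\end{lemma}
\begin{proof}
Let $V_t=\min\{1,h/K_t\}\mathbf 1_{T>t}$. In case (i), $\E V_{t+1}\le(1-c_0/2)V_t$. In case (ii), $\E V_{t+1}\le V_t(1/(1+\theta)+A/h^2)\le(1-\theta/4)V_t$. Finally, $V_t\ge1/n$ when $T>t$.
\end{proof}

Let $\pi_j$ be the fraction of nodes with label $j$, and put $u_j=\pi_j-1/3$. Let $p_j$ be the color distribution among these nodes, and $p=(p_0,p_1,p_2)$. In this section $|\cdot|$ is the Euclidean norm. The center $u=0$ is unstable for $\delta=0$. For $\delta>0$ the colors keep displacing the unstable point, so we measure the distance from an invariant surface instead.

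\begin{lemma}[Phase 1: leaving the center]\label{lem:center}
There is an absolute constant $\rho_0>0$ such that, from any configuration, $|u|>\rho_0$ holds at some time within $O(\log n)$ rounds, w.h.p.
\end{lemma}
\begin{proof}
Let $\mathcal B=\{u:\sum_j u_j=0,\ |u|\le\rho_0\}$ with $\rho_0$ small, and let $\mathcal D$ be the set of triples of distributions on $\Sigma$. Formula~\eqref{eq:mean} makes sense on $\mathcal B\times\mathcal D$. The coordinates of the vector of expected fractions are
\[
\bar u=Ju+A(u,p),\qquad \bar p=p+B(u,p)\in\mathcal D,
\]
where $(Ju)_j=u_j+(u_{j-1}-u_{j+1})/3$, and, with $p_j^2$ the coordinatewise square,
\begin{align*}
A_j&=u_j(u_{j-1}-u_{j+1})-\delta\pi_j^2|p_j|^2+\delta\pi_{j-1}^2|p_{j-1}|^2,\\
B_j&=\delta\big[\pi_{j-1}^2(p_{j-1}^2-|p_{j-1}|^2p_j)-\pi_j^2(p_j^2-|p_j|^2p_j)\big]\big/(\bar u_j+1/3).
\end{align*}
On vectors with sum zero, $|Ju|=\frac2{\sqrt3}|u|$. We have $|A|\le C(\rho_0^2+\delta)$. The map $A$ is $C(\rho_0+\delta)$-Lipschitz in $u$ and $C\delta$-Lipschitz in $p$, and $B$ is $C\delta$-Lipschitz in both. These constants do not depend on $k$.

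For a $\sqrt\delta$-Lipschitz function $\varphi:\mathcal D\to\mathcal B$, define
\[
(\mathcal T\varphi)(p)=J^{-1}\big[\varphi\big(p+B(\varphi(p),p)\big)-A(\varphi(p),p)\big].
\]
Since $\|J^{-1}\|<0.87$, the function $\mathcal T\varphi$ again takes values in $\mathcal B$ and is $\sqrt\delta$-Lipschitz, and $\mathcal T$ is a contraction in the supremum norm. Let $\varphi$ be its fixed point. Then $\bar u=\varphi(\bar p)$ whenever $u=\varphi(p)$. Comparing $(u,p)$ with $(\varphi(p),p)$ gives
\[
|\bar u-\varphi(\bar p)|\ge1.1\,|u-\varphi(p)|\qquad\text{on }\mathcal B\times\mathcal D.
\]

Apply Lemma~\ref{lem:hit} to $K=\sqrt n\,|u-\varphi(p)|$, with $T$ the exit time of $u$ from $\mathcal B$. Let $(u^+,p^+)$ be the next configuration. Both $u^+$ and the vector of all $3k$ fractions have total variance at most $1/n$. Hence $\E|u^+-\bar u|^2\le1/n$ and $\E[|p^+-\bar p|^2;\,u^+\in\mathcal B]\le C/n$. Chebyshev's inequality gives (ii) with $\theta=0.05$ and an absolute constant $A$, which fixes $h$.

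For (i), the number of nodes with label $0$ has variance at least $cn$. By (A2), $\sqrt n\,|u^+-\varphi(\bar p)|\ge3h$ with probability at least $c$. The event that $u^+\in\mathcal B$ and $\sqrt n\,|\varphi(p^+)-\varphi(\bar p)|>h$ has probability at most $C\delta$. This proves (i).
\end{proof}

\begin{lemma}[Phase 1: reaching the cycle]\label{lem:start}
If $|u|>\rho_0$, then within $O(1)$ typical rounds some label satisfies $y\ge\eta$ and $z\le\sqrt\delta$.
\end{lemma}
\begin{proof}
Let $\Pi=xyz$. A typical round gives $\Pi_{t+1}\le g^x_tg^y_tg^z_t\,\Pi_t+C\delta$. The growth factors are nonnegative and sum to $3$. So their product is at most $1$, with equality only at $u=0$. Likewise $\Pi\le1/27$, with equality only at $u=0$. By compactness, $|u|>\rho_0$ implies $\Pi\le\Pi^*$ for an absolute constant $\Pi^*<1/27$, and the product of the growth factors is at most $1-c$ on $\{\Pi\le\Pi^*\}$. Hence $\Pi$ stays below $\Pi^*$, and after $O(1)$ rounds it stays below $C\delta$.

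Now choose $j$ with $y\ge1/3$, so that $xz\le C\delta$. If $z\le\sqrt\delta$, label $j$ works. If $z\ge\eta$, then $x\le C\delta/\eta\le\sqrt\delta$, and label $j+1$ works. Otherwise $x\le C\sqrt\delta$ and $y\ge0.9$. In that case the next round multiplies $z$ by at least $1.5$ and leaves $y\ge1/3$, so this case can occur only $O(1)$ times in a row.
\end{proof}

\section{The effect of one epoch}\label{sec:epoch}

Suppose that at time $0$ label $j$ satisfies $y_0\ge\eta$ and $z_0\le\sqrt\delta$. Define
\[
t_*=\min\{t:y_t\ge0.999\},\qquad \tau=\min\{t\ge t_*:z_t\ge\eta\}.
\]
The rounds before $\tau$ form an \emph{epoch}. The next epoch starts at time $\tau$ with label $j+1$, so $(y_\tau,z_\tau,x_\tau)$ become its $(x_0,y_0,z_0)$. Primes denote quantities at the start of the next epoch. We use the normalizers
\[
H_t=y_0\prod_{s<t}g^y_s,\qquad \Gamma_{t_*}=1,\quad\Gamma_{t+1}=g^z_t\Gamma_t\ \ (0\le t<\tau),\qquad \omega_t=\frac{H_t^2}{\Gamma_{t+1}},\qquad S=\sum_{t<\tau}\omega_t .
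\]
An epoch is \emph{good} if all its rounds are typical and $\tau\le C_\delta\log k$, for a suitable constant $C_\delta$. The estimates of this section concern good epochs. An estimate that involves only times up to $t$ uses only that $t\le\min\{\tau,\log^2n\}$ and that the rounds before $t$ were typical.

\subsection{The labels}

\begin{claim}\label{cl:size}
\begin{itemize}
\item[(a)] $t_*\le C_\eps$. For $t<t_*$ we have $y_{t+1}\ge1.0005\,y_t$ and $g^x_t\le1$. For $t\le t_*$ we have $z_t\le C\sqrt\delta$ and $c/y_t\le\Gamma_t\le C_\eps$.
\item[(b)] For $t_*\le t<\tau$ we have $y_t\ge0.998$, $1.1g^x_t\le2^{-9}$ and $1.99\le g^z_t\le2$. Also $z_\tau\le3\eta$. If $I$ is a single color or $\Sigma$, and $t_*\le s\le t\le\tau$, then
\begin{gather}
z_s(I)\le1.7^{\,s-t}z_t(I)+15\lambda,\label{eq:back}\\
x_t(I)\le2^{-9(t-t_*)}+C\delta\max_{t_*\le s<t}\sum_{i\in I}z_s(i)^2+C\lambda.\label{eq:x}
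\end{gather}
\item[(c)] $\sum_{t<\tau}z_t\le C\eta$, $H_t=\Theta(y_t)$, $S=\Theta(1)$, $\sum_{t<\tau}t\omega_t\le C_\eps$, and $x_\tau\le\delta$.
\item[(d)] The epoch is good with probability at least $1-n^{-13}$.
\end{itemize}
\end{claim}
\begin{proof}
(a) We use induction on $t<t_*$. We have $y_{t+1}\ge(2-y_t-2z_t)y_t-2\delta\ge1.0005y_t$ and $z_{t+1}\le g^z_tz_t+2\delta$. While $y_t\le0.4$ we have $g^z_t\le0.81$, so $z_t\le\sqrt\delta$ persists. At most $C$ further rounds precede $t_*$, each with $g^z_t\le2$. This bounds $z_t$, and it bounds every product of consecutive factors $g^z_t$ before $t_*$ by $C$. The bounds on $\Gamma_t=1/(g^z_t\cdots g^z_{t_*-1})$ now follow from $2\eta\le g^z_t\le3y_t$.

(b) By induction, $x_{t+1}\le x_t(x_t+2\eta)+2\delta\le0.001$. This gives the bounds on $y_t$, the growth factors and $z_\tau$. By~\eqref{eq:typ},
\[
z_{t+1}(I)\ge1.7z_t(I)-10\lambda,\qquad x_{t+1}(I)\le2^{-9}x_t(I)+1.1\delta\sum_{i\in I}z_t(i)^2+11\lambda.
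\]
Iterating gives \eqref{eq:back} and \eqref{eq:x}.

(c) The first bound follows from (a) and \eqref{eq:back}. Before $t_*$ we have $|y_{t+1}-g^y_ty_t|\le2\delta$, so $H_t=(1\pm C_\eps\delta)y_t$ for $t\le t_*$. After $t_*$ we have $g^y_t=1+x_t-z_t$ and $\sum_t(x_t+z_t)\le C$, so $H_t=\Theta(1)$. Thus $\omega_{t_*}=\Theta(1)$, and $\omega_t$ is bounded by a geometric sequence on each side of $t_*$. This gives the two bounds on the sums of $\omega_t$. Finally, $z_{t+1}\le2z_t+2\delta$ implies $2^{-(\tau-t_*)}\le C\sqrt\delta/\eta$. So $x_\tau\le(C\sqrt\delta/\eta)^9+C\delta\eta^2+C\lambda\le\delta$.

(d) By \eqref{eq:back}, typical rounds force
\begin{equation}\label{eq:tau}
\tau\le C_\eps+C\log(1/z_{t_*+1})\qquad\text{whenever }z_{t_*+1}\ge30\lambda .
\end{equation}
If $k\le\sqrt n$, then $z_{t_*+1}\ge\delta/(2k)\ge30\lambda$, and we are done. If $k>\sqrt n$, apply Lemma~\ref{lem:hit} from time $t_*$ to $K_t=\sqrt{nz_t}$, stopping at $\tau$ or after an atypical round. Since $K_{t+1}\ge1.37K_t-\xi_t$, condition (ii) holds. At least $0.99n$ nodes become seeds independently, each with probability at least $\delta/n$. So there are at least $4h^2$ seeds with constant probability, which gives (i). Hence $\tau=O(\log n)=O(\log k)$ with the stated probability.
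\end{proof}

A \emph{checkpoint} is a configuration with a distinguished label such that either $y=1$, or $\eta\le y\le3\eta$ and $z\le\delta$. Every good epoch ends at a checkpoint. From now on, time $0$ is a checkpoint. In particular, Claim~\ref{cl:size}(a) gives $z_0(I)/\Gamma_0\le C\eta z_0(I)$ for all $I$.

\subsection{The colors}

Define
\[
p(i)=\frac{y_0(i)}{y_0},\quad P=\max_ip(i),\quad\gamma=\sum_ip(i)^2\le P,\quad Q=\max\Big\{P,\ \eps\max_ix_0(i)^2,\ \frac{z_0}\delta,\ n^{-0.9}\Big\}\le1 .
\]
The \emph{leader} is a color with $p(i)=P$. The number $Q$ also accounts for what earlier epochs left behind. The checkpoint is \emph{regular} if
\[
Q=P\ge\sigma\nu/\eps\qquad\text{and}\qquad z_0(i)\le\delta P^2\ \text{ for all }i.
\]
Note that $P\ge\sigma\nu/\eps$ means $\lambda\le\eta\delta P^2$. We normalize the outcome of the epoch as
\[
F(i)=\frac{z_\tau(i)}{\delta S\Gamma_\tau},\qquad F=\sum_iF(i),\qquad\text{so that}\qquad p'(i)=\frac{F(i)}F .
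\]

The three equations \eqref{eq:mean} form a feedback loop, which we control as follows. For a real sequence $(Z_s)$ let $B^Z_t=\sum_{s<t}z_s|Z_s|$. Write $B_t(i)$ when $Z_s=z_s(i)$, and $B_t$ when $Z_s=z_s$. Since $\sum_{t>s}1/\Gamma_{t+1}\le C_\eps/\Gamma_s$ and $\sum_s z_s\le C$, exchanging the sums gives
\begin{equation}\label{eq:loop}
\sum_{t<T}B^Z_t/\Gamma_{t+1}\le C_\eps\max_{s<T}|Z_s|/\Gamma_s\qquad(T\le\tau).
\end{equation}

Next we collect the noise. Let $\alpha_t=\sqrt{y_t}$ for $t<t_*$, and $\alpha_t=1.9^{-(t-t_*)/2}$ for $t\ge t_*$. Then $\Gamma_{t+1}^{-1/2}\le C\alpha_t$. Put $N(i)=\sum_{t<\tau}\alpha_t\xi_t$, where $\xi_t$ is the noise of $z_{t+1}(i)$. We set all weights to zero after the first atypical round, and after time $\log^2n$. The weight of a round is then known before that round, and the weights always sum to at most $C$. By Cauchy--Schwarz,
\begin{equation}\label{eq:N}
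\E\,N(i)^2\le C,\qquad\text{and}\qquad N(i)\le C\nu\ \text{ in a good epoch}.
\end{equation}
The second-moment bound also holds for the part of the sum that follows a stopping time, conditionally on the past at that time.

\begin{claim}\label{cl:y}
For $t\le\tau$ and every color $i$, we have $x_t(i)\le C_\eps(\sqrt Q+\delta B_t(i))$ and
\[
-(2\delta t+\eta)Q\ \le\ y_t(i)/H_t-p(i)\ \le\ \eta Q+\delta B_t(i).
\]
\end{claim}
\begin{proof}
Use the second estimate in \eqref{eq:typ}. Over $\log^2n$ rounds, the multiplicative errors compound to $1+o(1)$ and the additive errors sum to $o(Q)$. We have $g^x\le1$ for the first $C_\eps$ rounds and $g^x\le2^{-9}$ afterwards. Hence
\[
\sum_{s\le t}x_s(i)\le C_\eps\big(x_0(i)+\delta B_t(i)+o(Q)\big)\le C_\eps\big(\sqrt Q+\delta B_t(i)\big).
\]
Apart from these errors, round $s$ multiplies $y_s(i)/H_s$ by $1-\delta y_s(i)/g^y_s\in[1-2\delta,1]$ and adds $\delta x_s(i)^2/H_{s+1}$. The added terms sum to at most $C_\eps\delta(Q+\delta^2B_t(i)^2)\le(\eta Q+\delta B_t(i))/2$.
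\end{proof}

\begin{claim}[Squaring]\label{cl:sq}
\begin{itemize}
\item[(a)] $F\le\gamma+C\eta Q$, and $z_t\le C\delta Q\Gamma_t$ for $t\le\tau$.
\item[(b)] $\sqrt{F(i)}\ge\sqrt{(p(i)^2-C\eta Q^2)_+}-C\sigma N(i)$ for every color $i$.
\item[(c)] At a regular checkpoint, $|F(i)-p(i)^2|\le C\eps P^2$ and $z_t(i)\le C\delta P^2\Gamma_t$ for all $i$ and all $t\le\tau$.
\end{itemize}
\end{claim}
\begin{proof}
(a) Write $\tilde y_t(i)=y_t(i)/H_t$, so that $\sum_i\tilde y_t(i)\le C$. Applying the upper bound of Claim~\ref{cl:y} twice gives $\sum_i\tilde y_t(i)^2\le\gamma+C(\eta Q+\delta B_t)$. Let $\zeta=\max_tz_t/\Gamma_t$. By \eqref{eq:mean}, \eqref{eq:typ} and \eqref{eq:loop},
\[
\zeta\le(1+o(1))\big(C\eta\delta Q+\delta S(\gamma+C\eta Q)+C_\eps\delta^2\zeta\big)+o(Q).
\]
Hence $\zeta\le\delta S(\gamma+C\eta Q)$.

(b) Let $R_t=z_t(i)/\Gamma_t$, $\kappa_t=1-\delta z_t(i)/g^z_t$ and $\psi_t=\delta\omega_t\tilde y_t(i)^2$. Then $\prod_t\kappa_t\ge1-C_\eps\delta$, and
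\[
\big|\sqrt{R_{t+1}}-\sqrt{\kappa_tR_t+\psi_t}\big|=\xi_t/\sqrt{n\Gamma_{t+1}}.
\]
Define $R^\circ_0=R_0$ and $R^\circ_{t+1}=\kappa_tR^\circ_t+\psi_t$. The map $r\mapsto\sqrt{\kappa_tr^2+\psi_t}$ is $1$-Lipschitz, so
\begin{equation}\label{eq:sqrt}
\big|\sqrt{R_t}-\sqrt{R^\circ_t}\big|\le\frac C{\sqrt n}\sum_{s<t}\alpha_s\xi_s .
\end{equation}
By Claims~\ref{cl:size}(c) and~\ref{cl:y}, $R^\circ_\tau\ge\delta S(p(i)^2-C\eta Q^2)$. Dividing by $\delta S$ gives (b).

(c) Let $\zeta(i)=\max_tR_t$. Claim~\ref{cl:y} gives $\tilde y_t(i)^2\le p(i)^2+C\eta P^2+C\delta B_t(i)$. With \eqref{eq:loop} and $R_0\le C\eta\delta P^2$, we get
\[
R^\circ_t\le\delta S(p(i)^2+C\eta P^2)+C_\eps\delta^2\zeta(i).
\]
The right side of \eqref{eq:sqrt} is at most $C\nu/\sqrt n\le C\eps\sqrt\delta P$. Therefore $\zeta(i)\le C\delta P^2$, and then $F(i)\le p(i)^2+C\eps P^2$. The lower bound on $F(i)$ follows from (b).
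\end{proof}

We record some consequences. First, $\Gamma_\tau=z_\tau/(\delta SF)$ and $\Gamma_\tau\le2^{\tau-t_*}$. So
\begin{equation}\label{eq:r}
\Gamma_\tau=\Theta\Big(\frac\eta{\delta F}\Big)\ge\frac{c\eta}{\delta Q},\qquad\max_t\Gamma_t=\Gamma_\tau,\qquad r:=2^{-9(\tau-t_*)}\le\delta^8Q^9 .
\end{equation}
Second, $z_s\le C_\eps\delta Q$ for $s\le t_*$. With \eqref{eq:back}, this gives
\begin{equation}\label{eq:B}
B_{t+1}\le C_\eps Q+Cz_t^2 .
\end{equation}
Third, if $Q=P$, then $y_{t_*}(i)=\Theta(P)$ for every color with $p(i)\ge P/2$. At a regular checkpoint it follows that $z_{t_*+1}\ge c\delta P^2\ge30\lambda$. So by \eqref{eq:tau}, typical rounds force $\tau\le C_\eps+C\log(1/(\delta P))$.

\begin{claim}[The next checkpoint]\label{cl:next}
We have $Q'\le\max\{P',Q^2/4,n^{-0.9}\}$. If $Q=P\ge\sigma\nu/\eps$, then $P'\ge(1-C\eps)P$. In that case the next checkpoint is regular, provided that $P'\ge\sigma\nu/\eps$.
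\end{claim}
\begin{proof}
By \eqref{eq:back}, $z_s(i)\le3\eta P'+15\lambda$ for $t_*\le s\le\tau$. So \eqref{eq:x} gives, for $t_*\le t\le\tau$,
\begin{equation}\label{eq:xx}
x_t(i)\le2^{-9(t-t_*)}+C\delta\eta^2P'^2+C\lambda,\qquad x_t\le2^{-9(t-t_*)}+C\delta\eta^2P'+C\lambda .
\end{equation}
Also $B_\tau(i)\le C_\eps Q+CP'$, so $y_\tau(i)\le C(Q+P')$ by Claim~\ref{cl:y}. Together with \eqref{eq:r}, this bounds both $\eps y_\tau(i)^2$ and $x_\tau/\delta$ by $\max\{P',Q^2/4,n^{-0.9}\}$.

Now let $Q=P\ge\sigma\nu/\eps$. Claim~\ref{cl:sq}(a) and (b), applied to the leader, give $P'\ge(1-C\eps)P$. Hence $Q'=P'$. Finally, \eqref{eq:r}, \eqref{eq:xx} and $\lambda\le\eta\delta P^2$ give $x_\tau(i)\le\delta P'^2$.
\end{proof}

\subsection{The gaps}

To break ties we must follow differences far smaller than the error $\eps P^2$ in Claim~\ref{cl:sq}(c). Fix a regular checkpoint. A \emph{test} is one of the following:
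\begin{itemize}
\item a pair of colors $(a,b)$, with $X_t=x_t(a)-x_t(b)$;
\item only if $P\ge1/2$, a set $I=\Sigma\setminus\{a\}$, with $X_t=x_t(I)$.
\end{itemize}
Define $Y_t$ and $Z_t$ in the same way. Let $e^x_t,e^y_t,e^z_t$ be the deviations of $X_{t+1},Y_{t+1},Z_{t+1}$ from their conditional means. Put
\[
U=\frac{Y_0}{y_0},\qquad W=\eps|X_0|+\frac{\eps|Z_0|}{\delta P},\qquad\mu=\frac PF .
\]
Thus $U$ is the value of the test on the current label, and $W$ measures its value on the other two. By Claim~\ref{cl:sq}, $\mu\ge1-C\eta$ and $P'\ge(1-C\eps)\mu P$.

Let $\xi_t$ now be the sum of the (at most six) noises involved in the test. Put
\[
\beta_t=\alpha_t+z_t/\eta+(\delta P)^{1/4},\qquad N=\sum_{t<\tau}\beta_t\xi_t,\qquad D=|U|+W+\sigma N .
\]
Since $\tau(\delta P)^{1/4}\le1$, the weights $\beta_t$ sum to at most $C$. So $N$ satisfies \eqref{eq:N} too.

\begin{lemma}[Gap amplification]\label{lem:gap}
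In a good epoch from a regular checkpoint,
\[
U'=\mu\,(\rho U+M\pm C\eps D),\qquad W'\le C\eps\mu D .
\]
For a pair, $\rho=(p(a)+p(b))/P\pm C\eta$. For a set, $0\le\rho\le\max_{i\in I}p(i)/P+C\eta$. Moreover, $M=\sum_{t<\tau}M_t$, where $|M_t|\le C\sigma\beta_t\xi_t$ and $M_{t_*}=\Theta(1)\cdot e^z_{t_*}/(\delta P)$.
\end{lemma}
\begin{proof}
Let $q^x_t=x_t(a)+x_t(b)$ for a pair, and $q^x_t=\sum_{i\in I}x_t(i)^2/x_t(I)$ for a set (with $0/0=0$). Define $q^y_t$ and $q^z_t$ likewise. Then $0\le q^x_t\le x_t$, and similarly for $y$ and $z$. By \eqref{eq:mean},
\begin{align*}
X_{t+1}&=(g^x_t-\delta q^x_t)X_t+\delta q^z_tZ_t+e^x_t,\\
Y_{t+1}&=(g^y_t-\delta q^y_t)Y_t+\delta q^x_tX_t+e^y_t,\\
Z_{t+1}&=(g^z_t-\delta q^z_t)Z_t+\delta q^y_tY_t+e^z_t .
\end{align*}

\emph{Step 1: the noise.} The $z$-fractions involved in the test are at most $C\delta P^2\Gamma_t$ at time $t$. This is Claim~\ref{cl:sq}(c) for a pair, and Claim~\ref{cl:sq}(a) with $P\ge1/2$ for a set. The $x$- and $y$-fractions involved are at most $C_\eps(\sqrt P+z_t^2)$ at time $t+1$. This follows from Claim~\ref{cl:y} and \eqref{eq:B} for a pair, and is trivial for a set. So \eqref{eq:err} gives
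\begin{equation}\label{eq:e}
\frac{|e^z_t|}{\delta P\,\Gamma_{t+1}}\le C\sigma\beta_t\xi_t,\qquad|e^x_t|+|e^y_t|\le C_\eps\delta^{1/4}\sigma\beta_t\xi_t .
\end{equation}

\emph{Step 2: $Y$.} As in Claim~\ref{cl:y}, $\sum_{s<t}|X_s|\le C_\eps(|X_0|+\delta B^Z_t+\sum_{s<t}|e^x_s|)$. Inserting this bound and \eqref{eq:e} in the recursion for $Y_t/H_t$ gives
\begin{equation}\label{eq:Y}
|Y_t/H_t-U|\le\min\{1,2\delta t\}\,|U|+\eps(W+\sigma N)+\delta B^Z_t .
\end{equation}

\emph{Step 3: $Z$.} Let $\chi_t=\prod_{t\le s<\tau}(1-\delta q^z_s/g^z_s)\in[1-C_\eps\delta,1]$. Unrolling the third recursion,
\begin{equation}\label{eq:Z}
\frac{U'}\mu=\frac{Z_\tau}{\delta PS\Gamma_\tau}=\frac{\chi_0Z_0}{\delta PS\Gamma_0}+\sum_{t<\tau}\rho_t\frac{Y_t}{H_t}+\sum_{t<\tau}M_t,
\end{equation}
where
\[
\rho_t=\frac{\chi_{t+1}\omega_tq^y_t}{SPH_t},\qquad M_t=\frac{\chi_{t+1}e^z_t}{\delta PS\Gamma_{t+1}}.
\]
The claims about $M_t$ follow from \eqref{eq:e}. Put $\rho=\sum_t\rho_t$. By \eqref{eq:loop} and Claim~\ref{cl:sq}(a), $\sum_t\omega_t\delta B_t\le C_\eps\delta^2P$. So Claim~\ref{cl:y} gives the stated values of $\rho$, as well as $\sum_t\rho_t\min\{1,2\delta t\}\le C_\eps\delta$. The first term on the right of \eqref{eq:Z} is at most $C\eta|Z_0|/(\delta P)\le C\eps W$ in absolute value.

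Let $\hat D=\max_t|Z_t|/(\delta P\Gamma_t)$. Since $q^y_t/H_t\le C$, inequality \eqref{eq:loop} gives $\sum_t\rho_t\delta B^Z_t\le C_\eps\delta^2\hat D$. Unrolling up to an arbitrary time instead of $\tau$, the same estimates give $\hat D\le CD+C_\eps\delta^2\hat D$. Hence $\hat D\le CD$. Now \eqref{eq:Y} and \eqref{eq:Z} prove the formula for $U'$.

\emph{Step 4: $W'=\eps|Y_\tau|+\eps|X_\tau|/(\delta P')$.} By \eqref{eq:r}, $\Gamma_t\le C\eta\mu/(\delta P)$ for all $t$. Therefore $|Z_t|\le C\eta\mu D$ and $q^z_t\le C\delta P^2\Gamma_t\le C\eta P'$. The first bound and \eqref{eq:Y} give $|Y_\tau|\le C\mu D$.

Let $r_t=2^{-9(\tau-1-t)}$ for $t\ge t_*$, and $r_t=r$ for $t<t_*$. Then $\sum_tr_t\le C$, and
\[
|X_\tau|\le r|X_0|+\sum_{t<\tau}r_t\,\delta q^z_t|Z_t|+\sum_{t<\tau}r_t|e^x_t| .
\]
After division by $\delta P'$, the first two terms are at most $W$ and $C\eta^2\mu D$. It remains to show that $r_t|e^x_t|/(\delta P')\le C\sigma\beta_t\xi_t$.

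For $t<t_*$, this follows from \eqref{eq:e} and $r\le\delta^8P^9$. For $t\ge t_*$, \eqref{eq:xx} bounds the $x$-fractions involved at time $t+1$ by $r/r_t+C\delta P'^2$, and $r\le\delta P'^2$. So \eqref{eq:err} gives $r_t|e^x_t|/(\delta P')\le C\sigma\sqrt{r_t}\,\xi_t$. Finally, \eqref{eq:typ}, Claim~\ref{cl:y} and \eqref{eq:B} give $z_{s+1}\le3z_s+C\delta P$ for $t_*\le s<\tau$. Hence $\eta\le3^{\tau-t}(z_t+C\delta P)$, and so $\sqrt{r_t}\le C3^{-(\tau-t)}\le C\beta_t$.
\end{proof}

\section{Symmetry breaking}\label{sec:break}

When there are about $\sqrt n$ colors or more, a single color produces too few seeds for concentration. We first show that the process leaves this regime.

\begin{lemma}[Phase 2: a large color appears]\label{lem:large}
From any checkpoint, a regular checkpoint with $P\ge3\sigma\nu/\eps$ is reached within $O(\log n)$ epochs, w.h.p.
\end{lemma}
\begin{proof}
Let $P_*=4\sigma\nu/\eps$. By Claim~\ref{cl:next}, it suffices to reach a checkpoint with $Q=P\ge P_*$. Stop the process there, or as soon as an epoch fails to be good. Until it stops, Claim~\ref{cl:next} shows that $Q'\ge P_*$ implies $Q'\le Q/4$. It also shows that $Q<P_*$ implies $Q'=\max\{P',n^{-0.9}\}$. So after $O(\log n)$ epochs, every checkpoint before stopping has $Q=\max\{P,n^{-0.9}\}<P_*$.

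We now apply Lemma~\ref{lem:hit} to $K=P/\sigma$ along the checkpoints. The constant $h$ is large in terms of $\eps$.

\emph{Condition (i): $K\le h$.} Here $F\le2Q\le2h\sigma$. Let $L$ be a constant, large in terms of $h$. With constant probability, round $t_*$ creates a seed, of some color $i$, and at least $L$ nodes copy that seed in round $t_*+1$. Then $R_{t_*+2}\ge L/(4n)$. The argument for \eqref{eq:sqrt}, started at time $t_*+2$, gives $\sqrt{F(i)}\ge\sigma(c\sqrt L-CN^+)$. Here $N^+$ is the remaining part of $N(i)$, and $N^+\le C$ with conditional probability at least $1/2$. In that case $F(i)\ge4h^2\sigma^2$, and so $K'\ge2h$.

\emph{Condition (ii): $h<K<4\nu/\eps$.} Here $Q=P$. Let $\theta_0=c_1\eps$ and $\theta=c_2\theta_0$, for small absolute constants $c_1,c_2$. Then $\eta$ is much smaller than $\theta$. Let $I=\{i:p(i)\ge(1-\theta)P\}$. We show that $K'\ge(1+\theta/4)K$, except with probability $C/(\theta K)^2$.

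Suppose first that $p(I)\le1/2$. Then $F\le(1-\theta/2+C\eta)P$. Except with probability $C/(\theta K)^2$, the leader has $N(i)\le c\theta K$. Then $F(i)\ge(1-\theta/8)P^2$ by Claim~\ref{cl:sq}(b), which suffices.

Suppose now that $p(I)>1/2$, so that $|I|\ge1/(2P)\ge n^{0.4}$. Call $i\in I$ a \emph{candidate} if the rounds before $t_*$ contribute at most $c\theta K$ to $N(i)$. By Markov's inequality, at least half of the colors of $I$ are candidates, except with probability $C/(\theta K)^2$.

Condition on the past at time $t_*$, and fix a candidate $i$. There are $\Theta(nP)$ nodes in state $(i,j)$. Each moves to $(i,j+1)$ independently, with probability $\delta y_{t_*}(i)+z_{t_*}(i)=\Theta(\delta P)$. The number that move is binomial with mean $\Theta(K^2)$. By (A3), it exceeds its mean by $c\theta_0K^2$ with probability at least $e^{-C\theta_0^2K^2}$, which is at least $n^{-0.1}$ if $c_1$ is small. Independently, by (A4), the other nodes contribute at least their mean minus one with probability at least $1/2$. So $nz_{t_*+1}(i)$ exceeds its mean by $c\theta_0K^2$ with probability at least $n^{-0.1}/2$. By (A5), some candidate has such a surplus with probability at least $1-1/n$.

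Let $i$ be the first such candidate, and count its surplus as part of $\psi_{t_*}$. Then round $t_*$ disappears from the right side of \eqref{eq:sqrt}, and $R^\circ_\tau$ gains $c\theta_0K^2/n=c\theta_0\delta P^2$. The later rounds contribute at most $c\theta K$ to $N(i)$, except with probability $C/(\theta K)^2$. Thus
\[
\sqrt{F(i)}\ge P\sqrt{(1-\theta)^2-C\eta+c\theta_0}-\theta P .
\]
If $c_2$ is small, this gives $F(i)\ge(1+2\theta)P^2$. Since $F\le(1+C\eta)P$, we get $K'\ge(1+\theta)K$.
\end{proof}

At a checkpoint, call a color \emph{weak} if $p(i)\le0.9P$, and \emph{strong} otherwise.

\begin{claim}\label{cl:weak}
Start from a regular checkpoint with $P=P_0\ge3\sigma\nu/\eps$. Along good epochs, all checkpoints are regular and weak colors stay weak. If $w$ is the total $p$-mass of the weak colors, then
\begin{equation}\label{eq:P}
P'\ge(1-C\eps)P/(1-0.1w).
\end{equation}
\end{claim}
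\begin{proof}
We use induction. At a regular checkpoint, Claim~\ref{cl:sq}(c) gives $F(i)\le(0.81+C\eps)P^2$ for a weak color and $F(i)\ge(1-C\eps)P^2$ for the leader. So weak colors stay weak. Inequality \eqref{eq:P} follows from $\gamma\le(1-0.1w)P$.

It remains to check that $P\ge0.4P_0$ persists, since then Claim~\ref{cl:next} preserves regularity. If $w\ge1/2$, then $P'\ge P$ by \eqref{eq:P}. If $w<1/2$, half of the mass lies on strong colors, and there are at most $1/(0.9P_0)$ of them. Then $P\ge0.45P_0$, and so $P'\ge0.4P_0$.
\end{proof}

\begin{lemma}[Phase 3: ties are broken]\label{lem:pair}
From a regular checkpoint with $P\ge3\sigma\nu/\eps$, only one color is strong after $O(\log n)$ epochs, w.h.p.
\end{lemma}
\begin{proof}
Fix two colors $a,b$. Consider a checkpoint at which both are strong, and order them so that $U\ge0$. Then $\rho\ge1.7$. Put
\[
G=(|U|-W)/\sigma,\qquad G_-=\max\{-G,0\}.
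\]
We have $|U|+W\le2|U|+\sigma G_-$ and $|U|\le|\rho U+M|+C\sigma N$. So in a good epoch, Lemma~\ref{lem:gap} gives $G'\ge\mu\hat G$, where
\[
\hat G=(1-C\eps)\,|\rho U+M|/\sigma-C\eps(G_-+N).
\]
Let $h$ be a large absolute constant, and define the nonincreasing function
\[
V(g)=\begin{cases}1+|g|/h&\text{if }g\le0,\\ \min\{1,h/g\}&\text{if }g>0.\end{cases}
\]
We claim that, for an absolute constant $c>0$,
\begin{equation}\label{eq:drift}
\E[V(\hat G);\text{ good epoch}]\le(1-c)V(G).
\end{equation}
We use $\E N^2\le C$ and the bound $V(\hat G)\le1+C\eps(G_-+N)/h$ throughout.

\emph{Case $G\ge h$.} Here $\hat G\ge1.6G-CN$, which is at least $1.5G$ unless $N>cG$. Since $\E[1+N/h;\,N>cG]\le C/(hG)$, the left side of \eqref{eq:drift} is at most $(2/3+C/h^2)\,h/G\le0.9V(G)$. This fixes $h$.

\emph{Case $G\le-h$.} Here $V(G)\ge2$. The left side is at most $1+C\eps V(G)\le0.9V(G)$.

\emph{Case $|G|<h$.} Here $V(G)\ge1$, and the left side is at most $1+C\eps-\frac12\Pb(\hat G\ge2h,\text{ good epoch})$. We have $\hat G\ge2h$ whenever $M\ge4h\sigma$ and $C\eps N\le h$. The second condition fails with probability at most $C\eps^2$.

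For the first condition, split $M$ at round $t_*$. With probability at least $1/2$, the rounds before $t_*$ are typical and contribute at most $C$ to $N$. Given the past, $ne^z_{t_*}$ is a sum of independent, centered, bounded variables. Each of the $\Theta(nP)$ nodes in state $(a,j)$ contributes variance at least $c\delta P$. So the total variance is at least $c\delta nP^2$, which tends to infinity. Also $M_{t_*}/\sigma=\Theta(1)\,ne^z_{t_*}/\sqrt{\delta nP^2}$. By (A2), for any absolute constant $L$, the ratio $ne^z_{t_*}/\sqrt{\delta nP^2}$ is at least $L$ with probability bounded below by an absolute constant. Given this, the later rounds contribute at most $C$ to $N$ with probability at least $1/2$. For $L$ large, these three events imply $M\ge4h\sigma$ in a good epoch. Their joint probability is bounded below independently of $\eps$, which proves \eqref{eq:drift}.

The factor $\mu$ may be large, but then $P$ grows. Indeed, $V(\mu g)\le(1+C\eta)\mu V(g)$ for all $g$, while $P'\ge(1-C\eps)\mu P$. Let $\Psi_m=V(G)/P$ at the $m$th checkpoint if all epochs so far were good and $a,b$ are still strong, and let $\Psi_m=0$ otherwise. By \eqref{eq:drift},
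\[
\E\Psi_{m+1}\le(1+C\eps)(1-c)\,\E\Psi_m\le(1-c/2)\,\E\Psi_m .
\]
Moreover $\Psi_0\le n^2$, and $\Psi_m\ge1/n$ unless $\Psi_m=0$. So $\Pb(\Psi_m>0)\le n^{-4}$ for some $m=O(\log n)$. A union bound over the pairs $(a,b)$ completes the proof.
\end{proof}

\section{Convergence to the plurality}

\begin{lemma}[Phase 3 with an initial lead]\label{lem:bias}
Suppose that all nodes have the same label, and that $p(a)-p(b)\ge3\sigma\nu/\eps$ for all $b\ne a$. Then after $O(\log n)$ good epochs, $a$ is the only strong color.
\end{lemma}
\begin{proof}
The initial configuration is a regular checkpoint with $W=0$ for every pair, and Claim~\ref{cl:weak} applies. We show by induction that $a$ is the leader at each checkpoint, and that $U-W\ge\sigma\nu/\eps$ for the pair $(a,b)$ whenever $b\ne a$ is strong. For such a color $b$ we have $W\le U$ and $\sigma N\le C\eps U$. So Lemma~\ref{lem:gap} gives
\[
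U'-W'\ge\mu(1.7-C\eps)U\ge1.5\,(U-W).
\]
Hence no strong color overtakes $a$. No weak color does either, since it stays weak. As $U\le1$, each $b\ne a$ is weak after $O(\log n)$ epochs.
\end{proof}

\begin{lemma}[Phase 4: the other colors die out]\label{lem:end}
Suppose that a checkpoint of the sequence in Claim~\ref{cl:weak} has a single strong color $a$. Then all nodes have color $a$ within $O(\log n)$ further epochs, w.h.p.
\end{lemma}
\begin{proof}
Now $w=1-P$. By \eqref{eq:P}, $P'\ge1.005P$ while $P\le0.9$, and $P'\ge0.89$ when $P>0.9$. So after $O(\log n)$ epochs, $P\ge0.89$ at every checkpoint. From then on, typical rounds force every epoch to have length $O(1)$.

Apply Lemma~\ref{lem:gap} to the set $I=\Sigma\setminus\{a\}$. We have $\rho\le0.13$ and $\mu\le P/F(a)\le1.2$. Therefore
\[
U'+W'\le(U+W)/2+C\sigma\nu .
\]
After $O(\log n)$ more epochs, $U+W\le C\sigma\nu$ at every checkpoint. Let $m_t(j)$ be the fraction of nodes with label $j$ and a color in $I$. Epochs have bounded length, so \eqref{eq:typ} shows that $m_t(j)\le n^{-0.4}$ at all later times, as long as the rounds are typical. Restart the time count here. Let $g_t(j)$ be the growth factor of label $j$. By \eqref{eq:mean},
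\begin{equation}\label{eq:m}
\E\,m_{t+1}(j)\le g_t(j)\,m_t(j)+n^{-0.4}\,m_t(j-1).
\end{equation}

Over one epoch, the product of the factors $g^z_t$ is $\Gamma_\tau/\Gamma_0\le C/\delta$, because $F\ge1/2$. The product of the $g^y_t$ is $H_\tau/y_0\le C/\eta$, and the product of the $g^x_t$ is at most $r\le\delta^8$. In three consecutive epochs each label plays each role once, so its growth factors have product at most $1/2$. Epochs have bounded length and all growth factors are at most $2$. Hence there are constants $\theta<1$ and $A$, depending on $\delta$, such that
\[
\prod_{s\le t'<t}g_{t'}(j)\le A\,\theta^{t-s}\qquad\text{for all }j\text{ and all }s\le t,
\]
provided the rounds before $t$ were typical.

Define weights by $v_0(j)=1$ and $v_{t+1}(j)=\min\{1,\theta v_t(j)/g_t(j)\}$. The weight $v_{t+1}(j)$ is known at time $t$, and the last display gives $v_t(j)\ge1/A$. Let $\Psi_t=\sum_jv_t(j)m_t(j)$ if the rounds before $t$ were typical, and $\Psi_t=0$ otherwise. By \eqref{eq:m}, $\E\Psi_{t+1}\le(\theta+An^{-0.4})\,\E\Psi_t$. A nonzero value of $\Psi_t$ is at least $1/(An)$. So w.h.p., after $O(\log n)$ rounds no node has a color in $I$.
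\end{proof}

Lemmas~\ref{lem:center} and~\ref{lem:start}, followed by one good epoch, lead from any configuration to a checkpoint. Lemmas~\ref{lem:large}, \ref{lem:pair} and~\ref{lem:end} then give consensus within $O(\log n)$ epochs. By Claim~\ref{cl:size}(d), all these epochs are good w.h.p., and each lasts $O(\log k)$ rounds. This proves the upper bound in Theorem~\ref{thm:cons}. Lemmas~\ref{lem:bias} and~\ref{lem:end} prove Theorem~\ref{thm:plur}, with $\Lambda=12/(\eps\sqrt\delta)$.

\section{On the tightness of the results}\label{sec:tight}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:cons}]
Let $k\le n^{1/4}$. Give all nodes the same label, and let the sizes of the colors differ by at most one. This is a regular checkpoint, and Claim~\ref{cl:weak} applies. Let $D_m$ be the maximum of $|U|+W$ over all pairs at the $m$th checkpoint, so that $D_0\le1/n$.

While $D_m\le n^{-1/3}$, every $p(i)$ is $(1+o(1))/k$. Then $F\ge P/2$ by Claim~\ref{cl:sq}(c), so $\mu\le2$, and Lemma~\ref{lem:gap} gives $D_{m+1}\le C(D_m+\sigma\nu)$. So w.h.p.\ all colors survive for $c\log n$ epochs. By \eqref{eq:r}, each of these epochs lasts at least $\log_2\Gamma_\tau\ge\log_2k$ rounds.
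\end{proof}

The reason for Theorem~\ref{thm:two} is that, with two labels, the label frequencies always have an orbit that is not repelling.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
In this proof, constants may depend on the dynamics. We may assume that there are exactly two labels, $0$ and $1$. Let $u_t$ be the fraction of nodes with label $1$. Let $v_t(i)\in\mathbb R^2$ list the fractions of nodes with color $i$ and each label, and put $P_t=\max_i\|v_t(i)\|_1$.

Meetings of equal colors have total mass at most $P_t$, and those of a given color have mass at most $P_t^2$. Treating them like meetings of different colors, we get
\[
\E u_{t+1}=f(u_t)\pm CP_t,\qquad\E v_{t+1}(i)=M(u_t)v_t(i)\pm CP_t^2 .
\]
Here $f(u)=f_0(1-u)^2+2f_1u(1-u)+f_2u^2$ with $f_0,f_1,f_2\in[0,1]$, so $|f'|\le2$ on $[0,1]$. The matrix $M(u)$ is nonnegative, is affine in $u$, and maps $(1-u,u)^\top$ to $(1-f(u),f(u))^\top$.

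\emph{A non-repelling orbit.} The map $\phi=f\circ f$ has a fixed point $u^*\in[0,1]$ with $\phi'(u^*)\le1$. Indeed, if $\phi(u)\le u$ everywhere, take $u^*=0$. Otherwise take the first fixed point to the right of a point where $\phi(u)>u$.

We also have $\phi'(u^*)\ge0$. To see this, let $u^{**}=f(u^*)$. If $u^{**}=u^*$, then $\phi'(u^*)$ is a square. Otherwise, since $f$ has degree at most two,
\[
f'(u^*)+f'(u^{**})=2\,\frac{f(u^*)-f(u^{**})}{u^*-u^{**}}=-2.
\]
Both derivatives are at least $-2$. So both are nonpositive, and their product is nonnegative.

\emph{Linear growth.} Let $A=M(u^{**})M(u^*)$. This matrix is nonnegative and fixes $(1-u^*,u^*)^\top$. If $0<u^*<1$, its powers are therefore bounded. If $u^*=0$, then $A_{00}=1$ and $A_{10}=0$. Moreover $\phi(u)\ge[M(f(u))M(u)]_{11}\,u$, and letting $u\to0$ gives $A_{11}\le\phi'(0)\le1$. The case $u^*=1$ is symmetric. In all cases, $\|A^m\|\le C(m+1)$.

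\emph{The slow configuration.} Start with $\lfloor u^*n\rfloor$ nodes of label $1$, and with between $1$ and $2n/k$ nodes of each color. Let $L$ be a large constant and $c_0$ a constant that is small in terms of $L$. Put $T=c_0k^{1/4}$ and $\bar P=LT/k$. We may assume $T\ge1$. Since $k\le\sqrt n$, we have $\sqrt\lambda=o(\bar P)$. W.h.p.\ the first $T$ rounds are typical. We show by induction that $P_t\le\bar P$ at all even times $t\le T$.

Under the induction hypothesis, $P_s\le C\bar P$ at the odd times in between. The distance $d_s=|u_s-u^*|$ satisfies $d_{s+2}\le d_s+Cd_s^2+C\bar P$ at even times. As $T^2\bar P\le Lc_0^3$ is small, it follows that $d_s\le CT\bar P$. Hence
\[
v_{s+2}(i)=Av_s(i)\pm C\big(T\bar P^2+\sqrt{\bar P\lambda}\big).
\]
Using $\|A^m\|\le CT$ for $m\le T$, we obtain
\[
P_t\le\frac{CT}k+CT^2\big(T\bar P^2+\sqrt{\bar P\lambda}\big)\le\bar P\Big(\frac CL+CLc_0^4+Ck^{7/8}\sqrt\lambda\Big)\le\bar P .
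\]
So $P_t\le C\bar P\le CLc_0<1$ for all $t\le T$, and there is no consensus.
\end{proof}

\section{Conclusions}

Three states per color are necessary and sufficient for a symmetric dynamics to reach consensus from every configuration in polylogarithmic time. The same rule elects the plurality from a lead of order $\sqrt{n\log n}$ when the labels start equal. The clock that earlier protocols had to be given can be generated by the colors themselves.

Several questions remain. We do not know whether some dynamics with constantly many labels runs in $o(\log k\log n)$ rounds for large $k$. Theorem~\ref{thm:two} does not exclude a fast dynamics with $k+O(1)$ states that uses several colorless states. It would also be interesting to find an analogue for asynchronous population protocols, and to determine how many nodes an adversary may corrupt in each round.

\appendix
\section{Useful inequalities}

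\noindent\textbf{(A1) Chernoff bound, square-root form.} If $X$ is a sum of independent $0$--$1$ variables with mean $m$, then $\Pb(|\sqrt X-\sqrt m|\ge u)\le2e^{-u^2}$. Indeed, the usual Chernoff exponent for either tail at level $s$ is $s\log(s/m)-s+m$. It is at least $(\sqrt s-\sqrt m)^2$, because $\log r\ge1-1/r$ for $r=\sqrt{s/m}$.

\smallskip\noindent\textbf{(A2) Berry--Esseen theorem.} Let $X$ be a sum of independent centered variables, each bounded by $2$ in absolute value, with total variance $v$. Then the distribution function of $X/\sqrt v$ is within $C/\sqrt v$ of the standard normal one.

\smallskip\noindent\textbf{(A3) Reverse Chernoff bound~\cite{KY15}.} Let $X$ be binomial with success probability at most $1/2$ and mean $m$. If $0<\theta\le1/2$ and $\theta^2m\ge3$, then $\Pb(X\ge(1+\theta)m)\ge e^{-9\theta^2m}$.

\smallskip\noindent\textbf{(A4) Median~\cite{JS68}.} If $X$ is a sum of independent $0$--$1$ variables with mean $m$, then $\Pb(X\ge m-1)\ge1/2$.

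\smallskip\noindent\textbf{(A5) Negative association~\cite{DR98}.} Throw balls into bins independently, each ball with its own distribution, and let $X_i$ be the load of bin $i$. Then $\Pb(X_i<s_i\text{ for all }i\in I)\le\prod_{i\in I}\Pb(X_i<s_i)$, for every set $I$ of bins and all thresholds $s_i$.

\end{document}
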